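# Why does null light stay null?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedia, Peralta-Salas and Irvine proved that an analytic light field which is null at one instant remains null exactly when its Poynting flow has no shear at that instant. We give a short proof that constructs no flow. The product rule shows that the invariant $\mathbf F\cdot\mathbf F$, divided by one component of $\mathbf F=\mathbf E+i\mathbf B$, obeys a homogeneous linear wave equation. The null and shear-free conditions say that its Cauchy data are zero. The proof needs no assumption on the normalized Poynting field. A separate argument extends the theorem to smooth initial fields without zeros.

## 1. Introduction

The field lines of light in vacuum can be linked and knotted, and in some solutions of Maxwell's equations they remain so forever. The examples begin with the Hopfion [1] and now include torus knots [2] and arbitrary links [3]. These solutions are *null*: in units where the speed of light is one,

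$$\mathbf E\cdot\mathbf B=0,\qquad \mathbf E\cdot\mathbf E=\mathbf B\cdot\mathbf B \tag{1}$$

throughout space-time. Their field lines are carried by the normalized Poynting field $\mathbf V=\mathbf E\times\mathbf B/W$, where $W=(\mathbf E^2+\mathbf B^2)/2$ [4, 5]. Which initial data produce such fields?

Robinson [6] showed that the rays of a null field are free of shear. The initial value problem was studied in [7–9] and settled by Kedia, Peralta-Salas and Irvine [5], on whose account of those three papers we rely. For analytic null data with smooth $\mathbf V$, they proved that nullness persists if and only if the shear vanishes initially.

Their proof builds a null field and then identifies it with the Maxwell evolution. It solves the pressureless Euler equation near the initial slice and transports a tetrad along the solution. It then propagates the shear-free and null conditions, derives a continuity equation, propagates the divergence constraint, and recovers Maxwell's equations. Uniqueness and analytic continuation finish the argument.

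We work with the given Maxwell field instead, and replace this construction by one scalar identity, Eq. (6). The result, Eq. (8), is the main theorem of [5] with the hypothesis on $\mathbf V$ removed.

The ingredients are classical. We use the spinor components of the field and the form of the shear-free equations that underlies Kerr's theorem [10]. Those equations are known to imply a complex eikonal equation [11, 12]. Our identity is a version of that implication for fields not assumed to be null. Propagating a constraint by a homogeneous wave equation is a standard method in relativity [13, 14]. Our contribution is the identity, which we have not seen stated elsewhere, and its use in this problem.

Sections 2 and 3 explain the argument, and Appendix A gives the complete proof. Section 4 and Appendix B treat non-analytic fields and are not needed for the main theorem.

## 2. A wave equation for the failure of nullness

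Write $\mathbf F=\mathbf E+i\mathbf B=(F_1,F_2,F_3)$. Dot products are complex bilinear, and a subscript $0$ denotes the value at $t=0$. A *light field* is a smooth solution on $\mathbb R\times\mathbb R^3$ of Maxwell's equations

$$\partial_t\mathbf F+i\nabla\times\mathbf F=0,\qquad \nabla\cdot\mathbf F=0. \tag{2}$$

It satisfies $\Box\mathbf F=0$, where $\Box=\partial_t^2-\nabla^2$. The null conditions (1) read $\mathbf F\cdot\mathbf F=0$.

Introduce the components

$$a=F_1-iF_2,\qquad b=F_3,\qquad c=-F_1-iF_2,$$

so that $\mathbf F\cdot\mathbf F=b^2-ac$, and the two columns of derivatives

$$P=\begin{pmatrix}\partial_t+\partial_z\\ \partial_x+i\partial_y\end{pmatrix},\qquad Q=\begin{pmatrix}\partial_x-i\partial_y\\ \partial_t-\partial_z\end{pmatrix}. \tag{3}$$

Maxwell's equations become

$$Pa=Qb,\qquad Pb=Qc. \tag{4}$$

Indeed, if $\mathbf M$ and $d$ denote the left sides of Eq. (2), then $Pa-Qb=(M_1-iM_2,\ d-M_3)^T$ and $Pb-Qc=(d+M_3,\ M_1+iM_2)^T$.

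Wherever $a\neq0$, set

$$\mu=\frac ba,\qquad N=\frac{\mathbf F\cdot\mathbf F}{a}=\mu b-c. \tag{5}$$

For a null field, $N$ vanishes and $\mu$ is a stereographic coordinate of the direction $\mathbf V$. For every light field, null or not, Lemma 1 in Appendix A shows that

$$\boxed{\ \Box N=2\det(Q\mu,\,QN).\ } \tag{6}$$

Once the light field is given, $Q\mu$ is a known coefficient. Equation (6) is therefore linear and homogeneous in $N$.

## 3. Why does an initially null, shear-free field stay null?

Since Eq. (6) is of second order, two initial conditions force $N$ to vanish: $N=0$ and $\partial_tN=0$. The first is nullness. The meaning of the second follows from Eq. (2), which gives

$$\partial_t(\mathbf F\cdot\mathbf F)=-2i\,\mathbf F\cdot\nabla\times\mathbf F. \tag{7}$$

Division by $a$ costs nothing, because an analytic field that is null near one point is null everywhere. Thus, for every light field with real-analytic initial data,

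$$\big\{\mathbf F\cdot\mathbf F=0,\ \ \mathbf F\cdot\nabla\times\mathbf F=0\big\}_{t=0}\quad\Longleftrightarrow\quad \mathbf F\cdot\mathbf F=0\ \text{ for all }t. \tag{8}$$

For null data, the second condition on the left is equivalent to the vanishing of the shear of $\mathbf V$ at $t=0$:

$$(E^jE^k-B^jB^k)\,\partial_kV_j=0,\qquad (E^jB^k+E^kB^j)\,\partial_kV_j=0. \tag{9}$$

This equivalence appears in [5, 15], and we verify it directly in Corollary 1. The shear is thus, up to a constant factor, the initial rate of change of $\mathbf F\cdot\mathbf F$.

The shear-free condition is not automatic. The light field $\mathbf F=(e^{it}\cos z,\ e^{it}\sin z,\ i)$ is initially null, but has $\mathbf F\cdot\mathbf F=e^{2it}-1$.

## 4. Light fields that are not analytic

Equation (8) fails for general smooth data. Consider two plane pulses,

$$\mathbf F=f(z-t)\,(1,i,0)+g(z+t)\,(1,-i,0),$$

where $f$ and $g$ are nonzero bump functions with disjoint supports. Here $\mathbf F\cdot\mathbf F=4f(z-t)g(z+t)$. It vanishes for small $|t|$, so both initial conditions hold, but it does not vanish when the pulses overlap.

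This failure requires zeros of $\mathbf F_0$. Appendix B shows that Eq. (8) holds for all smooth data without zeros, and gives the resulting null field explicitly. This also recovers the intermediate transport theorem of [5, Appendix B]. The global smooth flow assumed in that theorem turns out always to exist.

## 5. Summary

The null and shear-free conditions are the vanishing Cauchy data of a single homogeneous wave equation. This explains why no further initial condition is needed, and reduces the theorem of [5] to the product rule and a Taylor expansion. The same criterion holds without analyticity when the initial field has no zeros.

## Appendix A. Nullness and the wave equation

**Lemma 1.** *Every light field satisfies Eq. (6) wherever $a\neq0$.*

*Proof.* Using $N=\mu b-c$, Eq. (4) and $b=\mu a$, we get

$$QN=b\,Q\mu+\mu\,Qb-Qc=b\,Q\mu+\mu\,Pa-P(\mu a)=b\,Q\mu-a\,P\mu. \tag{A.1}$$

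For differentiation in any one coordinate, the product rule gives $(\mu^2a)''-2\mu(\mu a)''+\mu^2a''=2a(\mu')^2$. Now $N=\mu^2a-c$, and $\Box$ annihilates $a$, $\mu a=b$ and $c$. Hence

$$\Box N=2a\big[(\partial_t\mu)^2-\nabla\mu\cdot\nabla\mu\big]=2\det(a\,P\mu,\,Q\mu), \tag{A.2}$$

where the last equality is read off from Eq. (3). Substituting $a\,P\mu=b\,Q\mu-QN$ from Eq. (A.1) gives Eq. (6). ∎

**Theorem 2.** *Let $\mathbf F$ be a light field with $\mathbf F_0$ real-analytic on $\mathbb R^3$. Then $\mathbf F\cdot\mathbf F=0$ on $\mathbb R^4$ if and only if*

$$\mathbf F_0\cdot\mathbf F_0=0\quad\text{and}\quad\mathbf F_0\cdot\nabla\times\mathbf F_0=0. \tag{A.3}$$

*Proof.* By Eq. (7), the conditions (A.3) say that $\mathbf F\cdot\mathbf F$ and its time derivative vanish at $t=0$. They are therefore necessary.

Conversely, assume (A.3). The field $\mathbf F$ is real-analytic on $\mathbb R^4$, since Kirchhoff's formula [16, §2.4] expresses it as the integral of an analytic function over a compact sphere:

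$$\mathbf F(t,\mathbf r)=\frac1{4\pi}\int_{|\mathbf n|=1}\big[\mathbf F_0+t(\mathbf n\cdot\nabla)\mathbf F_0-it\,\nabla\times\mathbf F_0\big](\mathbf r+t\mathbf n)\,dS(\mathbf n).$$

If $\mathbf F_0\equiv0$, then $\mathbf F\equiv0$. Otherwise pick $\mathbf r_0$ with $\mathbf F_0(\mathbf r_0)\ne0$. Rotate the axes so that the $x$ and $y$ axes point along $\mathbf E_0(\mathbf r_0)$ and $\mathbf B_0(\mathbf r_0)$, which are perpendicular and of equal length. Then $a=2|\mathbf E_0|\neq0$ at that point. So $\mu$ and $N$ are analytic on a ball about $(0,\mathbf r_0)$, and $N=\partial_tN=0$ on the slice $t=0$ of this ball.

Suppose that $N,\partial_tN,\dots,\partial_t^{n+1}N$ vanish on the slice, for some $n\ge0$. Then so do their spatial derivatives. By Lemma 1,

$$\partial_t^{n+2}N=\partial_t^{n}\big[\nabla^2N+2\det(Q\mu,QN)\big].$$

Every term on the right has as a factor a derivative of $N$ of order at most $n+1$ in time. Hence $\partial_t^{n+2}N$ also vanishes on the slice.

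By induction, the Taylor series of $N$ at $(0,\mathbf r_0)$ is zero. The analytic function $\mathbf F\cdot\mathbf F$, which equals $aN$ on the ball, therefore vanishes on an open set, and so on all of $\mathbb R^4$. ∎

**Corollary 1.** *A light field with real-analytic initial data is null for all time if and only if, at $t=0$, it is null and satisfies Eq. (9) wherever $W\ne0$.*

*Proof.* Work at $t=0$ with $\mathbf F$ null. Where $W\neq0$, we have $\mathbf V\cdot\mathbf F=0$ and $\mathbf V\times\mathbf F=-i\mathbf F$. Also $(\mathbf F\cdot\nabla)\mathbf F=-\mathbf F\times(\nabla\times\mathbf F)$, because $\nabla(\mathbf F\cdot\mathbf F)=0$. Therefore

$$F^jF^k\partial_kV_j=-\mathbf V\cdot(\mathbf F\cdot\nabla)\mathbf F=(\mathbf V\times\mathbf F)\cdot\nabla\times\mathbf F=-i\,\mathbf F\cdot\nabla\times\mathbf F. \tag{A.4}$$

The real and imaginary parts of the left side are the two expressions in Eq. (9). Where $W=0$, the condition $\mathbf F\cdot\nabla\times\mathbf F=0$ holds trivially. Now apply Theorem 2. ∎

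If $\mathbf V_0$ extends smoothly across the zeros of $W_0$, as assumed in [5], then Eq. (9) also holds trivially at those zeros. This completes the proof of both forms of the main result of [5].

## Appendix B. Transport of smooth null light fields

This appendix uses the picture of a null field carried along its rays, which goes back to Robinson [6] and is developed in [5, 17, 18]. We integrate the transport explicitly, and then show that the rays never focus.

**Theorem 3.** *Let $\mathbf F$ be a light field whose initial value has no zeros and satisfies (A.3). Then $(\mathbf F_0\cdot\nabla)\mathbf V_0=\kappa\mathbf F_0$ for a smooth complex function $\kappa$. For every real $t$, the function $1+t\kappa$ has no zeros, the map $X_t(\mathbf r)=\mathbf r+t\mathbf V_0(\mathbf r)$ is a diffeomorphism of $\mathbb R^3$, and*

$$\mathbf F(t,X_t(\mathbf r))=\frac{\mathbf F_0(\mathbf r)}{1+t\bar\kappa(\mathbf r)}. \tag{B.1}$$

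*In particular, $\mathbf F$ is null for all time.*

*Proof.* Since $|\mathbf V_0|=1$, the Jacobian matrix $D\mathbf V_0$ maps $\mathbb C^3$ into $\mathbf V_0^\perp=\operatorname{span}(\mathbf F_0,\bar{\mathbf F}_0)$. By Eq. (A.4), $(D\mathbf V_0)\mathbf F_0$ is orthogonal to $\mathbf F_0$. As $\mathbf F_0\cdot\mathbf F_0=0\neq\mathbf F_0\cdot\bar{\mathbf F}_0$, it equals $\kappa\mathbf F_0$ for a smooth $\kappa$. The real matrix $D\mathbf V_0$ thus has eigenvalues $\kappa,\bar\kappa,0$, and

$$(DX_t)\mathbf F_0=(1+t\kappa)\mathbf F_0,\qquad J:=\det DX_t=|1+t\kappa|^2.$$

Wherever the map $X(t,\mathbf r)=(t,X_t(\mathbf r))$ has a smooth inverse, define $\mathbf U$ and $\mathbf G$ by

$$\mathbf U\circ X=\mathbf V_0,\qquad \mathbf G\circ X=\frac{(DX_t)\mathbf F_0}{J}=\frac{\mathbf F_0}{1+t\bar\kappa}.$$

This is Cauchy's formula for a field frozen into a flow with velocity $\mathbf U$. It says that the flux 2-form of $\mathbf G$ pulls back under $X_t$ to that of $\mathbf F_0$, which is closed and independent of $t$. Taking the exterior derivative and the time derivative gives $\nabla\cdot\mathbf G=0$ and $\partial_t\mathbf G=\nabla\times(\mathbf U\times\mathbf G)$. Since $\mathbf U\times\mathbf G=-i\mathbf G$, the field $\mathbf G$ solves Eq. (2).

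We now treat $t\ge0$; negative times are handled in the same way. Fix $R>0$ and let $K=\{(t,\mathbf r):0\le t\le R-|\mathbf r|\}$. The map $X$ is proper, because $|X_t(\mathbf r)-\mathbf r|=|t|$. If $J$ has a zero in the compact set $X^{-1}(K)$, choose one, $(T,\mathbf r_*)$, with $T$ least. Then $T>0$, and we put $K'=K\cap\{t<T\}$. Otherwise put $K'=K$.

The map $X:X^{-1}(K')\to K'$ is a proper local homeomorphism to a connected, locally compact space, hence a covering. It has one sheet because $X_0$ is the identity. So $\mathbf G$ is defined on $K'$ and agrees with $\mathbf F$ on its base. A solution of the wave equation in a backward light cone is determined by its Cauchy data on the base [16, §2.4]. Hence $\mathbf G=\mathbf F$ on $K'$.

Suppose the zero $(T,\mathbf r_*)$ exists. The ray $X(t,\mathbf r_*)$, $0\le t<T$, moves at unit speed and ends in $K$, so it lies in $K'$. Along it,

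$$\big(1+t\bar\kappa(\mathbf r_*)\big)\,\mathbf F(t,X_t(\mathbf r_*))=\mathbf F_0(\mathbf r_*).$$

Letting $t\to T$ gives $\mathbf F_0(\mathbf r_*)=0$, a contradiction. Thus $K'=K$. Every point of $K$ therefore has exactly one preimage, at which $J\neq0$ and Eq. (B.1) holds. Since $R$ was arbitrary, the theorem follows. ∎

The conditions (A.3) remain necessary for smooth fields, by Eq. (7). So Theorem 3 describes every null light field whose initial value has no zeros.

Finally, multiplying $\mathbf F$ by a nonzero complex number leaves $\mathbf V$ unchanged. Equation (B.1) therefore gives

$$\mathbf V\circ X=\mathbf V_0,\qquad W\circ X=\frac{W_0}{J},\qquad \frac{\mathbf F}{W}\circ X=(DX_t)\frac{\mathbf F_0}{W_0}.$$

These are exactly the formulas obtained by integrating along characteristics the system

$$\partial_t\mathbf V+(\mathbf V\cdot\nabla)\mathbf V=0,\qquad \partial_tW+\nabla\cdot(W\mathbf V)=0,\qquad (\partial_t+\mathbf V\cdot\nabla)\frac{\mathbf F}{W}=\Big(\frac{\mathbf F}{W}\cdot\nabla\Big)\mathbf V.$$

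For null, shear-free, divergence-free data without zeros, this system thus has a unique global smooth solution, and it coincides with the Maxwell evolution. This is the transport theorem of [5].
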